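\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem*{purity}{Purity Theorem~\ref{theorem:pure}}
\newtheorem*{inertia}{Inertia Theorem~\ref{theorem:inert}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\Ndiv}{N_{\mathrm{div}}}

\title{Short Proofs of the Purity and Inertia Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Cantor set $K$ in a surface $S$, Calegari and Chen proved two theorems about the normal subgroups of $\Mod(S,K)$. We give short proofs of both.

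(Purity:) a normal subgroup that moves a point of $K$ contains every class that becomes trivial in $\Mod(S)$. Our proof combines Anderson's commutator trick with the Birman exact sequence, and does not need the original hypothesis that $S$ has finite type.

(Inertia:) the groups obtained from pure normal subgroups by forgetting all but $n$ points of $K$ are the inert ones. Our proof works with finitely many marked points, and rests on a commutator with a transposition.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Among the most basic big mapping class groups are those obtained by marking a Cantor set in a surface. Such a group has two evident quotients: one can forget the Cantor set, or one can remember only the action on it. Calegari and Chen \cite{CC} showed that, for a surface of finite type, every normal subgroup contains the kernel of the first quotient or lies in the kernel of the second. They also determined what subgroups of the second kind look like on finitely many points. The purpose of this paper is to derive both results quickly from textbook surface topology.

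\subsection{Statement of results}

Surfaces are connected, oriented and without boundary, and homeomorphisms of surfaces preserve orientation. For a compact totally disconnected subset $X$ of a surface $S$, we write $\Mod(S,X)$ for the group of isotopy classes of homeomorphisms of the pair $(S,X)$. The subgroup fixing each point of $X$ is $\PMod(S,X)$, and its subgroups are called \emph{pure}. When $X$ has $n$ points we also write $\Mod(S,n)$ and $\PMod(S,n)$.

The first theorem is the following.

\begin{purity}
Let $K$ be a Cantor set in a surface $S$, of finite or infinite type. A normal subgroup of $\Mod(S,K)$ that is not pure contains the kernel of $\Mod(S,K)\to\Mod(S)$.
\end{purity}

For $S$ of finite type this is the Purity Theorem of \cite{CC}. We keep the two-step outline of that paper. The first step, which goes back to Anderson \cite{Anderson}, shows that the subgroup contains everything supported in a \emph{dividing disk}, i.e.\ a disk that cuts $K$ in two. The second step shows that these elements generate the kernel, and it is here that the difficulty lies. In \cite{CC} it is proved for once-punctured surfaces, using stabilizers of rays, filling systems of lassos, an induction on bigons, and a further induction along the ray graph. Closed surfaces and surfaces with more punctures are then treated separately.

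We replace all of this by two short lemmas. After two corrections in dividing disks, any homeomorphism is the identity near $K$ (Lemma~\ref{lemma:straighten}). If it lies in the kernel, the Birman exact sequence now writes it in terms of twists about dividing disks and pushes of disks along simple loops. Each push is a product of two homeomorphisms supported in dividing disks (Lemma~\ref{lemma:push}). The genus and the ends of $S$ play no role.

Vlamis extended the case $S=S^2$ to perfectly self-similar surfaces \cite{Vlamis_self}. He had also shown, using Mann's automatic continuity theorem \cite{Mann}, that for the sphere and the plane $\Mod(S,K)$ has no nontrivial countable quotient \cite{Vlamis_three}. Neither result covers a general surface of finite type. Our second step is a kind of fragmentation lemma. Homeomorphisms of $(S,K)$ close to the identity are fragmented in \cite{Mann}, and an open subgroup of bounded commutator length is found in \cite{FPR}. The point here is to reach the whole kernel.

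\medskip

The second theorem is about a pure normal subgroup $N$ of $\Mod(S,K)$. Forgetting all but $n$ points of $K$ sends $N$ to a subgroup $N_n$ of $\PMod(S,n)$. Roughly, a subgroup of $\PMod(S,n)$ is \emph{inert} if each of its elements can be made the identity on disks around the marked points, in such a way that it stays in the subgroup however the $n$ points are redistributed among these disks. See Definition~\ref{definition:inert}.

\begin{inertia}
Let $K$ be a Cantor set in a surface $S$. The subgroups of $\PMod(S,n)$ of the form $N_n$, with $N$ a pure normal subgroup of $\Mod(S,K)$, are exactly the inert subgroups.
\end{inertia}

This too is due to Calegari and Chen. We borrow two of their ideas: to describe a pure class near a point of $K$ by nested Dehn twists, and to remove these twists by comparing conjugates. They do this with infinite products of twists, restriction to smaller Cantor sets, and operations on infinite sequences of exponents. We use a finite product, and observe that its unwanted factors already lie in $N_n$.

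No result of \cite{CC} is assumed. The standard facts we use are listed in \S\ref{subsection:tools}.

\section{The Purity Theorem}

In this section we prove the following.

\begin{thm}[Purity Theorem]\label{theorem:pure}
Let $K$ be a Cantor set in a surface $S$, of finite or infinite type. A normal subgroup of $\Mod(S,K)$ that is not pure contains the kernel of $\Mod(S,K)\to\Mod(S)$.
\end{thm}

\subsection{Applications}

Two consequences drawn in \cite{CC} for surfaces of finite type now hold for all surfaces.

\begin{corr}
A homomorphism from $\Mod(S,K)$ to a countable group or to an abelian group factors through $\Mod(S)$. In particular $H_1(\Mod(S,K))\cong H_1(\Mod(S))$.
\end{corr}
\begin{proof}
By (A) and (B) below, $\Mod(S,K)$ surjects onto $\Mod(S)$, and also onto the homeomorphism group $\Aut(K)$. Since $\Aut(K)$ is uncountable and nonabelian, the kernel of the given homomorphism is not pure. Apply Theorem~\ref{theorem:pure}.
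\end{proof}

\subsection{Standard facts}\label{subsection:tools}

Disks are closed and embedded. A homeomorphism is \emph{supported in} a set if it is the identity outside it. By the Alexander trick, a homeomorphism supported in a disk is isotopic to the identity within that disk, and the isotopy can be taken to fix any one given fixed point.

The first three facts are the usual change of coordinates principles for disks and Cantor sets; see \cite[Ch.~13]{Moise} and \cite{Richards}.

\begin{enumerate}
\item[(A)] A compact totally disconnected subset of a surface has connected complement. It lies in the interior of one disk. It is also covered by the interiors of finitely many disjoint, arbitrarily small disks.

\item[(B)] A homeomorphism between two Cantor sets in the interior of a disk extends to a homeomorphism supported in that disk.

\item[(C)] Let $E$ be a finite disjoint union of disks in a surface $W$. An orientation-preserving embedding $\phi:E\to W$ extends to a compactly supported homeomorphism of $W$. The extension can be chosen to take a given Cantor set in $W-E$ to a given Cantor set in $W-\phi(E)$.
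\end{enumerate}

The last sentence of (C) follows by applying (A) and (B) in $W-\phi(E)$. Note also that a finite partition of a Cantor set into clopen pieces is cut out by disjoint disks: use (A) to enclose the pieces one at a time, avoiding the other pieces and the earlier disks.

The remaining two facts are the Birman exact sequence \cite{Birman}, \cite[\S4.2]{FM} and the capping sequence \cite[Prop.~3.19]{FM}.

\begin{enumerate}
\item[(D)] Let $X\subset S$ be finite and $x\in S-X$. Suppose $h_t$ is an isotopy rel $X$ from the identity to $h$, and $h(x)=x$. Then the class of $h$ in $\PMod(S,X\cup\{x\})$ depends only on the class of the loop $h_t(x)$ in $\pi_1(S-X,x)$. It is called the \emph{push} of $x$ along this loop. The kernel of $\PMod(S,X\cup\{x\})\to\PMod(S,X)$ is generated by the pushes along simple loops.

\item[(E)] Let $D_Q$ be a union of disjoint disks, one centered at each point of a finite set $Q$, and let $\PMod(S,D_Q)$ be the mapping class group of $S$ rel $D_Q$. The map $\PMod(S,D_Q)\to\PMod(S,Q)$ is onto, and its kernel is generated by the Dehn twists about the boundaries of the disks.
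\end{enumerate}

Both hold for every surface. Fact (D) comes from the homotopy sequence of the fibration given by evaluation at $x$, together with the fact that simple loops generate $\pi_1$. We never need pushing to be injective, so there is no condition on the Euler characteristic. Fact (E) reduces to a compact subsurface by isotopy extension.

\subsection{Proof of the Purity Theorem}

We use the terminology of \cite{CC}.

\begin{defn}
A disk is \emph{dividing} if its boundary misses $K$ and it contains some but not all of $K$. Let $\Ndiv$ be the subgroup of $\Mod(S,K)$ generated by the classes of homeomorphisms of $(S,K)$ supported in dividing disks.
\end{defn}

Theorem~\ref{theorem:pure} is the combination of Lemma~\ref{lemma:anderson} and Proposition~\ref{prop:kernel} below. The first is Anderson's argument \cite{Anderson}, in its familiar double commutator form. Our convention is $[a,b]=aba^{-1}b^{-1}$.

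\begin{lemma}\label{lemma:anderson}
A normal subgroup $N$ of $\Mod(S,K)$ that is not pure contains $\Ndiv$.
\end{lemma}
\begin{proof}
Let $g$ represent an element of $N$ moving a point of $K$. A small dividing disk $B$ around this point is disjoint from $g(B)$. If $a$ and $b$ preserve $K$ and are supported in $B$, then $ga^{-1}g^{-1}$ commutes with both, so
\[
[a,b]=[[a,g],b]\in N.
\]

Choose a homeomorphism $h$ supported in $B$ and a disk $E\subset \intr B$ whose iterates $h^k(E)$ are disjoint and shrink to interior points of $B$ as $k\to\pm\infty$. The closure of the $h$-orbit of a Cantor set in $\intr E$ is an $h$-invariant Cantor set. By (B) we may conjugate this picture so that it equals $K\cap B$. Then $h$ preserves $K$ and $E$ is dividing.

If $f$ preserves $K$ and is supported in $E$, then $a=\prod_{k\ge0}h^kfh^{-k}$ is a homeomorphism of $(S,K)$ supported in $B$, and $f=[a,h]\in N$. Finally, by (B) and (C) every dividing disk is taken to $E$ by a homeomorphism of $(S,K)$.
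\end{proof}

\begin{prop}\label{prop:kernel}
The kernel of $\Mod(S,K)\to\Mod(S)$ is $\Ndiv$.
\end{prop}

Call a family of disjoint disks $D_1,\dots,D_n$ a \emph{disk cover} if $n\ge4$, each disk meets $K$, and their interiors cover $K$. We write $Q=\{q_1,\dots,q_n\}$ for a choice of centers and $D_Q$ for the union of the disks.

\begin{lemma}\label{lemma:straighten}
Every homeomorphism $f$ of $(S,K)$ agrees on some disk cover with a product $c_1c_2$ of two homeomorphisms of $(S,K)$ supported in dividing disks.
\end{lemma}
\begin{proof}
Pick $x\in K$ and a dividing disk $U$ containing $x$ and $f(x)$. Take a dividing disk $D_1$ around $x$ so small that each of $D_1$ and $f(D_1)$ lies in $\intr U$ and omits part of $K\cap U$. By (C), applied in $\intr U$, there is $c_1$ supported in $U$ which preserves $K$ and agrees with $f$ on $D_1$.

Now $f_1=c_1^{-1}f$ is the identity on $D_1$ and preserves $K-D_1$. Choose a disk $V\subset S-D_1$ containing $K-D_1$ in its interior; it is dividing. By (A), complete $D_1$ to a disk cover using disks $D_2,\dots,D_n$ in the open set $\intr V\cap f_1^{-1}(\intr V)$. By (C) there is $c_2$ supported in $V$ which agrees with $f_1$ on $D_2,\dots,D_n$. It agrees with $f_1$ on $D_1$ as well, and hence preserves $K$.
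\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lemma:push}
Let $D_1,\dots,D_n$ be a disk cover. The push of a point of $Q$ along a simple loop missing the rest of $Q$ is represented in $\PMod(S,Q)$ by a homeomorphism $p$ which is the identity on $D_Q$ and whose class in $\Mod(S,K)$ lies in $\Ndiv$.
\end{lemma}
\begin{proof}
Say the point is $q_1$. After an isotopy rel $Q$, the loop is the core of an annulus $A$ which contains $D_1$ in its interior and misses the other $D_i$. Write $A=U\cup V$, where $U$ and $V$ are disks overlapping in two disjoint rectangles $R$ and $R'$ that cross $A$, with $D_1\subset\intr R$.

By (C), choose $u$ supported in $U$ with $u(D_1)\subset\intr R'$. Then choose $v$ supported in $V$ so that $p=vu$ is the identity on $D_1$, and hence on $D_Q$. The Alexander isotopies of $u$ and $v$ carry $q_1$ from $R$ to $R'$ through $U$, and back through $V$. So, with $U$ and $V$ named in the right order, $p$ represents the given push.

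The factors $u$ and $v$ do not preserve $K$, and we now correct this. Enlarge $R$ and $R'$ by disjoint fingers outside $A$ that engulf $D_2$ and $D_3$ respectively and miss the remaining disks; see Figure~\ref{fig:push}. This is possible because $R$ and $R'$ each meet both boundary circles of $A$. Add both fingers to $U$ and to $V$. The enlarged $U$ and $V$ miss $D_4$, so they are dividing disks.

The Cantor sets $K$ and $u(K)$ coincide outside $R\cup R'$. Thanks to the fingers, each of them meets both $\intr R$ and $\intr R'$ in a Cantor set. By (B) there is $w$ supported in $R\cup R'$ with $wu(K)=K$. Then
\[
p=(vw^{-1})(wu).
\]
Both factors preserve $K$, and they are supported in $V$ and $U$ respectively.
\end{proof}

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (150:1) arc (150:210:1) -- (210:2) arc (210:150:2) -- cycle;
\fill[gray!25] (-30:1) arc (-30:30:1) -- (30:2) arc (30:-30:2) -- cycle;
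\draw (0,0) circle (1);
\draw (0,0) circle (2);
\fill[gray!25] (-3.8,-0.5) rectangle (-1.85,0.5);
\fill[gray!25] (1.85,-0.5) rectangle (3.8,0.5);
\draw (-1.5,0) circle (0.35);
\node at (-1.5,0) {\scriptsize $D_1$};
\draw[dashed] (1.5,0) circle (0.35);
\draw (-3.3,0) circle (0.35);
\node at (-3.3,0) {\scriptsize $D_2$};
\draw (3.3,0) circle (0.35);
\node at (3.3,0) {\scriptsize $D_3$};
\draw (3.3,1.6) circle (0.35);
\node at (3.3,1.6) {\scriptsize $D_4$};
\draw[->] (160:1.5) arc (160:20:1.5);
\draw[->] (-20:1.5) arc (-20:-160:1.5);
\node at (0,1.73) {\small $u$};
\node at (0,-1.73) {\small $v$};
\node at (-2.6,-0.85) {$R$};
\node at (2.6,-0.85) {$R'$};
\end{tikzpicture}
\caption{The disk $U$ is the upper part of the annulus together with both shaded regions, and $V$ is the lower part together with both shaded regions. The dashed disk is $u(D_1)$.}
\label{fig:push}
\end{figure}

\begin{rmk}
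If $K$ were finite there would be no such $w$, since $u$ changes the number of points in $R$. A Cantor set can gain or lose a clopen piece and remain a Cantor set.
\end{rmk}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
The kernel contains $\Ndiv$ by the Alexander trick. Conversely, let $f$ represent an element of the kernel. By Lemma~\ref{lemma:straighten} we may assume that $f$ is the identity on a disk cover $D_Q$.

The class of $f$ in $\PMod(S,Q)$ dies in $\Mod(S)$. Forget the points of $Q$ one at a time and apply (D), perturbing each loop to miss the other points of $Q$. This writes the class as a product of pushes along simple loops. By Lemma~\ref{lemma:push} we may therefore also assume that $f$ is trivial in $\PMod(S,Q)$.

By (E), $f$ is now isotopic rel $D_Q$, and hence rel $K$, to a product of powers of Dehn twists about the curves $\partial D_i$. Each of these is supported in a dividing disk.
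\end{proof}

This proves Theorem~\ref{theorem:pure}.

\section{The Inertia Theorem}

For a pure class $\gamma$ and a finite subset $X$ of its marked set, write $\gamma|_X$ for its image in $\PMod(S,X)$. For a pure normal subgroup $N$ of $\Mod(S,K)$ and a finite set $X\subset K$, write $N_X$ for the image of $N$ in $\PMod(S,X)$. We first check that $N_X$ is normal in $\Mod(S,X)$ and depends only on $|X|$, so that $N_n$ is well defined.

\begin{lemma}\label{lemma:transport}
If $X\subset K$ is finite and nonempty, and $\sigma$ is a homeomorphism of $S$ with $\sigma(X)\subset K$, then $\sigma N_X\sigma^{-1}=N_{\sigma(X)}$.
\end{lemma}
\begin{proof}
Cover the Cantor set $K\cup\sigma^{-1}(K)$ by the interiors of disjoint disks, each containing exactly one point of $X$. Cantor sets are homogeneous, so (B) gives a homeomorphism $c$ supported in these disks which fixes $X$ and takes $K$ to $\sigma^{-1}(K)$. By the Alexander trick $\sigma c$ is isotopic to $\sigma$ rel $X$. It preserves $K$, and so normalizes $N$.
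\end{proof}

\subsection{Inert subgroups}

We recall the definition from \cite{CC}. A pure normal subgroup $H$ of $\Mod(S,n)$ has a well-defined copy $H_Y\subset\PMod(S,Y)$ for every $n$-element set $Y\subset S$, obtained by transporting $H$ with any homeomorphism.

Let $Q=\{q_1,\dots,q_n\}$, let $D_Q=D_1\sqcup\dots\sqcup D_n$ be as in (E), and let $\hat\alpha\in\PMod(S,D_Q)$. An \emph{insertion} of $\hat\alpha$ is a class $\hat\alpha|_Y$, where $Y\subset\intr D_Q$ has $n$ elements. Homeomorphisms supported in $D_Q$ commute with $\hat\alpha$. So up to conjugacy in $\Mod(S,n)$, the insertion depends only on the numbers $k_i=|Y\cap D_i|$. In the notation of \cite{CC} it is $f^*\hat\alpha$, for any $f:Q\to Q$ with $|f^{-1}(q_i)|=k_i$.

\begin{defn}[Inert]\label{definition:inert}
A pure normal subgroup $H$ of $\Mod(S,n)$ is \emph{inert} if each $\alpha\in H_Q$ has a lift $\hat\alpha\in\PMod(S,D_Q)$ such that $\hat\alpha|_Y\in H_Y$ for all $n$-element sets $Y\subset\intr D_Q$.
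\end{defn}

By (C), this does not depend on the choice of $Q$ and $D_Q$.

\begin{thm}[Inertia Theorem]\label{theorem:inert}
Let $K$ be a Cantor set in a surface $S$. The subgroups of $\PMod(S,n)$ of the form $N_n$, with $N$ a pure normal subgroup of $\Mod(S,K)$, are exactly the inert subgroups.
\end{thm}

\subsection{Proof of the Inertia Theorem}

Fix an $n$-element set $Q\subset K$, and choose $D_Q$ so that its interior contains $K$. We begin with the easier direction.

\begin{lemma}\label{lemma:realized}
Every inert subgroup $H$ equals $N_n$ for some pure normal subgroup $N$.
\end{lemma}
\begin{proof}
Let $N$ consist of all $\gamma\in\PMod(S,K)$ with $\gamma|_Y\in H_Y$ for every $n$-element set $Y\subset K$. This is a normal subgroup of $\Mod(S,K)$, and $N_Q\subset H_Q$. For $\alpha\in H_Q$, the lift in Definition~\ref{definition:inert} gives an element of $N$ restricting to $\alpha$. So $N_Q=H_Q$.
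\end{proof}

The converse is the following.

\begin{lemma}\label{lemma:is_inert}
If $N$ is a pure normal subgroup of $\Mod(S,K)$, then $N_n$ is inert.
\end{lemma}

We deduce it from a finite version of the nested twist description in \cite{CC}.

\begin{prop}\label{prop:nested}
Let $\gamma\in\PMod(S,K)$ and $M\ge1$. For each $i$ there are disks $D_i=E_{i,1}\supset\dots\supset E_{i,M+1}$ around $q_i$, each in the interior of the one before, and points $x_{i,j}\in K\cap(\intr E_{i,j}-E_{i,j+1})$ for $1\le j\le M$, with the following property. On $X=Q\cup\{x_{i,j}\}$ we have
\begin{equation}\label{eq:nested}
\gamma|_X=\hat\alpha|_X\cdot\prod_{i=1}^n\prod_{j=2}^M T_{i,j}^{m_{i,j}},
\end{equation}
where $\hat\alpha\in\PMod(S,D_Q)$ is a lift of $\gamma|_Q$, the $m_{i,j}$ are integers, and $T_{i,j}$ is the Dehn twist about $\partial E_{i,j}$.
\end{prop}

The factors in \eqref{eq:nested} commute, since they have representatives with disjoint supports.

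\begin{proof}[Proof of Lemma~\ref{lemma:is_inert}]
Let $\alpha=\gamma|_Q$ with $\gamma\in N$, and apply Proposition~\ref{prop:nested} with $M=2n$. For $0\le k\le n$, let $t_k\in\PMod(S,n)$ be the Dehn twist about the boundary of a disk containing exactly $k$ marked points. It is well defined up to conjugacy in $\Mod(S,n)$, and $t_0=1$. We claim that
\begin{equation}\label{eq:claim}
t_k^{m_{i,j}}\in N_n\qquad\text{for all $i$, all $2\le j\le n$ and all $0\le k\le n$.}
\end{equation}

Fix $i$ and $j$, put $m=m_{i,j}$, and drop $i$ from the notation. Let $\sigma$ be a homeomorphism supported in the annulus $\intr E_{j-1}-E_{j+1}$ which exchanges $x_{j-1}$ and $x_j$, the only points of $X$ there. In $\Mod(S,X)$ it commutes with every factor of \eqref{eq:nested} other than $T_j^m$. Since $N_X$ is normal,
\[
T_j^m\cdot\sigma T_j^{-m}\sigma^{-1}=[\gamma|_X,\sigma]\in N_X.
\]
For $1\le k\le n$, restrict this to an $n$-element set $Y$ made of $x_j$, of $k-1$ of the points $x_{j+1},\dots,x_{2n}$, and of $n-k$ points of $Q-\{q_i\}$. The disk $E_j$ contains $k$ points of $Y$, and the disk $\sigma(E_j)$ contains $k-1$. So $N_n$ contains the product of a conjugate of $t_k^m$ and a conjugate of $t_{k-1}^{-m}$. Now \eqref{eq:claim} follows by induction on $k$.

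Given nonnegative integers $k_1,\dots,k_n$ with sum $n$, restrict \eqref{eq:nested} to $Y=\{x_{i,j}:j\le k_i\}$. The twists with $j>n$ enclose no point of $Y$, so they become trivial. The other powers $T_{i,j}^{m_{i,j}}$ land in $N_Y$ by \eqref{eq:claim}, and so does $\gamma$. Hence $\hat\alpha|_Y\in N_Y$. Up to conjugacy, this accounts for every insertion of $\hat\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nested}]
Regard $\gamma$ as a homeomorphism fixing $K$ pointwise. We add the points $x_{i,j}$ one at a time, by the following step.

Suppose $X\subset K$ is finite, and $\psi$ is isotopic to $\gamma$ rel $X$. Suppose also that $\psi$ is the identity on a disk $E$ which meets $X$ only in its center $q$. Let $h_t$ be an isotopy rel $X$ from the identity to $\psi^{-1}\gamma$, and choose $x\in K-\{q\}$ close to $q$. Since $h_t(q)=q$ for all $t$, compactness lets us assume that the path $h_t(x)$ stays in $\intr E-\{q\}$. It is a loop, because $\psi$ and $\gamma$ both fix $x$.

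Let $T$ be the Dehn twist about $\partial E$, supported in a thin collar just outside $E$. Spinning $E$ about $q$ gives an isotopy rel $X$ from the identity to $T^m$. For a suitable $m$, it drags $x$ around a loop homotopic to $h_t(x)$ in $\intr E-\{q\}$. By (D), $\gamma$ is isotopic to $\psi T^m$ rel $X\cup\{x\}$. As $\psi T^m$ is still the identity on $E$, we can repeat the step with $X\cup\{x\}$, with $\psi T^m$, and with a smaller disk around $q$ that misses $x$.

Start with $X=Q$ and with a representative $\psi$ of $\gamma|_Q$ that is the identity on $D_Q$. Perform the step $M$ times at each $q_i$, beginning with $E=D_i$. This gives \eqref{eq:nested}, with $\hat\alpha=\psi\prod_iT_{i,1}^{m_{i,1}}$.
\end{proof}

Lemmas~\ref{lemma:realized} and~\ref{lemma:is_inert} together prove Theorem~\ref{theorem:inert}.

\end{document}
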